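\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\dd{{\rm d}}
\newcommand\e{{\rm e}}
\newcommand\W{\mathcal{W}}
\newcommand\bp{\mathbf{p}}
\newcommand\bk{\mathbf{k}}
\newcommand\bj{\mathbf{j}}
\newcommand\bn{\mathbf{n}}
\newcommand\act{\triangleright}
\DeclareMathOperator\spn{span}

\begin{document}

\begin{center}
{\LARGE\bf Noncommutative spaces of worldlines\\[6pt] with cosmological constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The noncommutative space of time-like worldlines of the $\kappa$-(A)dS deformation is constructed in (3+1) dimensions. First, every Poisson-Lie structure on the Poincar\'e or (A)dS group, coisotropic or not, is shown to admit exactly a one-parameter family of Poisson homogeneous structures on the space of worldlines. For the $\kappa$-deformation the whole family is linear in the orbital elements of the geodesic, and Darboux coordinates are found for any cosmological constant $\Lambda$ (complex ones for $\Lambda>0$, where the $r$-matrix is complex). For $\Lambda\le0$ the projected Sklyanin bracket degenerates precisely on the circular geodesics, and it is the endpoint of a half-line of everywhere symplectic structures. This closed half-line is quantized by explicit operators built from three Heisenberg-Weyl pairs, and quantum group covariance is proved at finite $\kappa$. In the AdS case the energy per unit mass of a quantum worldline has pure point spectrum, which is obtained in closed form.
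\end{abstract}

\noindent KEYWORDS:

\noindent time-like worldlines, quantum groups, cosmological constant, (anti-)de Sitter, Poisson homogeneous spaces, kappa-deformation, quantum observers

\section{Introduction}

Many approaches to quantum gravity replace the coordinates of spacetime by noncommuting operators~\cite{Snyder,DFR}, and quantum groups allow this to be done without giving up a relativity principle. The best known example is the $\kappa$-Minkowski spacetime with its $\kappa$-Poincar\'e symmetry~\cite{LRNT,MR}. Ballesteros, Gutierrez-Sagredo and Herranz showed in~\cite{BGH} that the same symmetry makes the space of time-like worldlines noncommutative. They projected the $\kappa$-Poincar\'e Sklyanin bracket onto this space, found Darboux coordinates at nonzero rapidity, and quantized them as three Heisenberg-Weyl pairs. Their construction has since been extended to other geodesics and other $\kappa$-Poincar\'e deformations~\cite{Light,All} and to Galilean and Carrollian kinematics~\cite{Galilei}. It has also been applied to the fuzziness of events and of times of flight~\cite{Fuzzy,GPP}.

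All these works assume a vanishing cosmological constant $\Lambda$ and a coisotropic stabilizer. The first open problem posed in~\cite{BGH} was the construction of the $\kappa$-(A)dS space of worldlines. The $\kappa$-(A)dS algebra and spacetime are available~\cite{BHMN,kAdS}, and there are results on worldlines in (2+1) dimensions~\cite{BRH} and at first order in the coordinates~\cite{CK}. To our knowledge, the full (3+1)-dimensional problem has remained open.

This paper solves it at the Poisson level for every $\Lambda$, and at the quantum level for $\Lambda\le 0$, which is the range where the $\kappa$-(A)dS $r$-matrix is real. We also remove the coisotropy assumption and determine all Poisson homogeneous spaces of time-like worldlines, for all deformations. They depend on one further parameter $\mu$, and the space of~\cite{BGH} is the case $\Lambda=0$, $\mu=1$.

Several of our tools come from the mathematical literature. The classification follows the method used by Zakrzewski for Minkowski spacetime~\cite{ZakPHS}. Poisson pencils on Hermitian symmetric spaces, a class that contains the AdS space of worldlines, go back to~\cite{KRR}. In the compact case their recursion operator was diagonalized by Bonechi, Qiu and Tarlini~\cite{BQT}, and the three eigenvalues found below are the noncompact counterparts of theirs. Logarithms of such eigenvalues also serve as action variables in~\cite{AM}. Formal two-parameter quantizations of Hermitian symmetric spaces are known to exist~\cite{DS}, and quantum conjugacy classes and quantum bounded domains are constructed in~\cite{Mudrov,SV}. The idea of obtaining a quantum homogeneous space from the adjoint action on an algebra with rescaled Drinfel'd-Jimbo relations is taken from De Commer and Neshveyev~\cite{DC,DCN}, who build on~\cite{JL}. Our difference operators are of Gelfand-Tsetlin type, as in~\cite{GKLO}. What we add is the classification for all three kinematical groups, the complete brackets and Darboux coordinates with $\Lambda$ as a parameter, and an explicit Hilbert space realization with its spectrum.

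In the next Section we describe the space of worldlines and its orbital elements. Section 3 classifies its Poisson homogeneous structures, and Section 4 computes them for the $\kappa$-(A)dS deformation. The quantization is carried out in Section 5 for $\Lambda<0$ and in Section 6 for $\Lambda=0$. The last Section discusses the results and what remains open.

\section{The space of time-like (A)dS geodesics as a coset space}

Let $\eta^2=-\Lambda$, so that $\eta$ is positive for AdS, zero for Poincar\'e and imaginary for dS. The Lie algebra $\mathfrak g$ of the connected isometry group $G$ is
\be
\begin{array}{lll}
[J_a,J_b]=\epsilon_{abc}J_c,&\quad [J_a,P_b]=\epsilon_{abc}P_c,&\quad [J_a,K_b]=\epsilon_{abc}K_c,\\[2pt]
[K_a,P_0]=P_a,&\quad [K_a,P_b]=\delta_{ab}P_0,&\quad [K_a,K_b]=-\epsilon_{abc}J_c,\\[2pt]
[P_0,P_a]=\eta^2K_a,&\quad [P_a,P_b]=-\eta^2\epsilon_{abc}J_c,&\quad [P_0,J_a]=0,
\end{array}
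\label{lie}
\ee
where $a,b,c$ run from 1 to 3 and are summed when repeated. The space of oriented time-like geodesics is $\W=G/H$, with $\mathfrak h=\spn\{P_0,J_a\}$.

Denote by $E,p_a,k_a,j_a$ the linear functions on $\mathfrak g^*$ given by $P_0,P_a,K_a,J_a$. The point $o$ with $E=1$ and $\bp=\bk=\bj=0$ has stabilizer $H$, so $\W$ is its coadjoint orbit. The ten functions are the conserved charges per unit mass of the geodesic. We write $\pi_0$, or $\{\,,\}_0$, for the invariant symplectic Poisson structure on $\W$, under which they obey~\eqref{lie}. With $j=|\bj|$, they satisfy
\be
E^2+\eta^2j^2-\bp^2-\eta^2\bk^2=1,\qquad E\,\bj=\bk\times\bp,\qquad \bj\cdot\bk=\bj\cdot\bp=0 .
\label{constr}
\ee
The first relation is the quadratic Casimir. The others hold because the five Pauli-Lubanski components span a representation of $\mathfrak g$ and vanish at $o$.

Call a geodesic \emph{circular} if $\bk\cdot\bp=0$ and $\bp^2=\eta^2\bk^2$. For $\Lambda=0$ these are the worldlines at rest. When $\Lambda\le0$, equations~\eqref{constr} give
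\[
(|E|-\eta j)^2=1+\bp^2+\eta^2\bk^2-2\eta\,|\bk\times\bp|\ge1 .
\]
Since $\W$ is connected and contains $o$, it follows that
\be
E-\eta j\ge1\qquad(\Lambda\le0),
\label{bound}
\ee
with equality exactly on the circular geodesics.

For any $\Lambda$, let $\W^\circ$ be the dense open set of non-circular geodesics with $E\ne0$ and $(j_1,j_2)\ne(0,0)$. Time translations $\dot u=\{u,E\}_0$ act by $\dot\bk=\bp$, $\dot\bp=-\eta^2\bk$. Each of their orbits in $\W^\circ$ has a pericentre, where $\bk\cdot\bp$ vanishes with positive derivative. There $\bk=\alpha\,\bn_1$, $\bp=\beta\,\bn_2$ and $\bj=j\,\bn_3$, with $\alpha>0$ and $(\bn_1,\bn_2,\bn_3)$ a positive orthonormal frame. A time $t$ later,
\be
\bk=\alpha\cos(\eta t)\,\bn_1+\beta\,\frac{\sin(\eta t)}{\eta}\,\bn_2,\qquad
\bp=-\eta\alpha\sin(\eta t)\,\bn_1+\beta\cos(\eta t)\,\bn_2 .
\label{orbit}
\ee
The numbers $\alpha,\beta$ are fixed by $\beta^2>\eta^2\alpha^2$ and by~\eqref{constr}, which reads
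\be
\alpha\beta=Ej,\qquad (\beta\pm\eta\alpha)^2=(E\pm\eta j)^2-1 .
\label{ab}
\ee
Let $(\phi,\iota,\psi)$ be the Euler angles of the frame in the 3-1-3 convention, so that $\cos\iota=j_3/j$. The \emph{orbital elements} $(E,j,j_3;t,\psi,\phi)$ are local coordinates on $\W^\circ$, analogous to the Delaunay variables of celestial mechanics. The three `actions' $E,j,j_3$ commute under $\pi_0$, and their flows translate the three `angles' $t,\psi,\phi$. Hence
\be
\{t,E\}_0=\{\psi,j\}_0=\{\phi,j_3\}_0=1,
\label{aa}
\ee
and the other brackets between an angle and an action vanish.

\section{All Poisson homogeneous spaces of worldlines}

Every Poisson-Lie structure on $G$ is a Sklyanin bracket $\Pi=r^L-r^R$, where $r\in\mathfrak g\wedge\mathfrak g$ has an invariant Schouten bracket $[[r,r]]$. This follows from Whitehead's lemma for $\Lambda\ne0$ and is proved in~\cite{Zak97} for $\Lambda=0$. We use $X\wedge Y=X\otimes Y-Y\otimes X$. For $r=r^{AB}X_A\otimes X_B$, the action of $G$ defines on $\W$ the bivector
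\be
r_\W(\dd u,\dd v)=r^{AB}\{X_A,u\}_0\{X_B,v\}_0 .
\ee

A Poisson structure $\pi$ on $\W$ is homogeneous when the action $G\times\W\to\W$ is a Poisson map. This means that $\pi(gx)-g_*\pi(x)$ is the image of $\Pi(g)$ under $g\mapsto gx$. That image is $g_*r_\W(x)-r_\W(gx)$, so the condition says that $\pi+r_\W$ is $G$-invariant. Under rotations $\mathfrak g/\mathfrak h\simeq\mathbb R^3\otimes\mathbb R^2$, and the only invariant bivectors are the multiples of $K_a\wedge P_a$, which is the value of $\pi_0$ at $o$. Therefore
\be
\pi=c\,\pi_0-r_\W
\label{pencil}
\ee
for some constant $c$.

It remains to check the Jacobi identity. The action preserves $\pi_0$, so
\be
[\pi_0,\pi_0]=[\pi_0,r_\W]=0 .
\label{compat}
\ee
The trivector $[r_\W,r_\W]$ is $G$-invariant, and its value at $o$ is proportional to the image of $[[r,r]]$ in $\bigwedge^3(\mathfrak g/\mathfrak h)$. This image is $\mathfrak h$-invariant. The rotation invariant trivectors form the space $\bigwedge^3\mathbb R^3\otimes{\rm Sym}^3\mathbb R^2$, on which $P_0$ has eigenvalues $\pm i\eta$ and $\pm3i\eta$. So the image vanishes if $\Lambda\ne0$. If $\Lambda=0$, the kernel of $P_0$ in this space is spanned by $P_1\wedge P_2\wedge P_3$. But the purely translational component of $[[r,r]]$ is a Lorentz invariant element of $\bigwedge^3\mathbb R^4$, hence zero, and the image vanishes again. We have proved the following.

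\medskip\noindent
\emph{For every $\Lambda$ and every Poisson-Lie structure on $G$, the Poisson homogeneous structures on $\W$ are exactly the bivectors~\eqref{pencil}, with $c$ arbitrary.}
\medskip

The Pfaffian of~\eqref{pencil} is analytic on $\W$, and at $o$ it is a cubic polynomial in $c$. Thus all members of the family, with at most three exceptions, are symplectic on a dense open set.

The coisotropy condition $\delta(\mathfrak h)\subset\mathfrak h\wedge\mathfrak g$ on the cocommutator, used in~\cite{BGH,All}, says that $r_\W(o)$ is $\mathfrak h$-invariant. It therefore holds if and only if one member of the family vanishes at $o$, and that member is the projection of $\Pi$. For instance, the Poincar\'e twist $r=\vartheta P_1\wedge P_2$ is not coisotropic. It nevertheless has homogeneous spaces of worldlines, whose nonzero brackets in terms of $\bp$ and the intercepts $\xi_a=k_a/E$ are $\{\xi_1,\xi_2\}=-\vartheta$ and $\{\xi_a,p_b\}=c\,\delta_{ab}$.

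\section{$\kappa$-(A)dS homogeneous spaces of worldlines}

The $\kappa$-(A)dS deformation, with $\kappa>0$, is generated by~\cite{BHMN,kAdS}
\be
r=\frac1\kappa\,(K_a\wedge P_a+\eta\,J_1\wedge J_2).
\label{r}
\ee
For $\Lambda>0$ this element is complex, and the arguments of Section 3 apply unchanged to complex bivectors. We put $c=\mu/\kappa$ with $\mu$ real, and write $\{\,,\}$ without subscript for the bracket of~\eqref{pencil}. Since $\kappa\pi(o)=(\mu-1)\pi_0(o)$, the projected Sklyanin bracket is the case $\mu=1$. On the whole of $\W$ we have
\be
\kappa\{u,v\}=-\pi_0\big((N-\mu)\,\dd u,\dd v\big),
\label{brN}
\ee
where the recursion operator $N$ is given by
\be
N\dd u=\{k_a,u\}_0\,\dd p_a-\{p_a,u\}_0\,\dd k_a+\eta\big(\{j_1,u\}_0\,\dd j_2-\{j_2,u\}_0\,\dd j_1\big).
\label{N}
\ee

For $u=E$ this equals $\bp\cdot\dd\bp+\eta^2\bk\cdot\dd\bk$. For $u=j_c$ the first two terms give $\dd(\bk\times\bp)_c$. The last term vanishes for $u=j$, and it equals $-\eta(j_1\dd j_1+j_2\dd j_2)$ for $u=j_3$. Using~\eqref{constr} we find
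\be
\begin{aligned}
N\dd E&=E\,\dd E+\eta^2j\,\dd j,\qquad N\dd j=j\,\dd E+E\,\dd j,\\
N\dd j_3&=j_3\,\dd E-\eta j\,\dd j+(E+\eta j_3)\,\dd j_3 .
\end{aligned}
\label{Nact}
\ee
Together with~\eqref{aa}, this determines every bracket that involves an action.

The brackets between angles follow from symmetry. The three forms~\eqref{Nact} are exact. So if $I$ is an action, the vector field $[r_\W,I]$ is Hamiltonian for $\pi_0$. By~\eqref{compat} and the graded Jacobi identity,
\[
[[\pi_0,I],r_\W]=\pm[[r_\W,I],\pi_0]=0 .
\]
Hence $\pi$ is invariant under translations of the angles, and the bracket of two angles does not depend on the angles.

Now let $\tau$ be the linear map of $\mathfrak g^*$ that changes the signs of $p_1,k_2,k_3,j_1$. It reverses the Lie-Poisson bracket and fixes $o$, so it preserves $\W$. It also reverses $r_\W$, because each term of~\eqref{r} contains exactly one of these four generators. Moreover, $\tau$ fixes the actions and each point with $t=\psi=\phi=0$. As it reverses the flows of the actions, it sends $(t,\psi,\phi)$ to $(-t,-\psi,-\phi)$. The bracket of two angles is thus both even and odd under $\tau$, and must vanish.

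We conclude that \emph{for every $\Lambda$ and $\mu$, the $\kappa$-(A)dS space of worldlines is linear in the orbital elements. The actions commute, the angles commute, and}
\be
\begin{array}{lll}
\kappa\{E,t\}=E-\mu,&\quad \kappa\{E,\psi\}=\eta^2j,&\quad \kappa\{E,\phi\}=0,\\[3pt]
\kappa\{j,t\}=j,&\quad \kappa\{j,\psi\}=E-\mu,&\quad \kappa\{j,\phi\}=0,\\[3pt]
\kappa\{j_3,t\}=j_3,&\quad \kappa\{j_3,\psi\}=-\eta j,&\quad \kappa\{j_3,\phi\}=E-\mu+\eta j_3 .
\end{array}
\label{linear}
\ee

These brackets are diagonalized by the three functions
\be
x_\pm=E-\mu\pm\eta j,\qquad x_0=E-\mu+\eta j_3 ,
\label{x}
\ee
each of which satisfies $(N-\mu)\dd x=x\,\dd x$. With $(\theta^1,\theta^2,\theta^3)=(t,\psi,\phi)$, equations~\eqref{linear} give $\kappa\{\log x_\pm,\theta^b\}=(1,\pm\eta,0)$ and $\kappa\{\log x_0,\theta^b\}=(1,0,\eta)$. Therefore \emph{on the part of $\W^\circ$ where $x_+x_-x_0\neq0$, the functions}
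\be
Q_1=\frac12\log(x_+x_-),\qquad Q_2=\frac1{2\eta}\log\frac{x_+}{x_-},\qquad Q_3=\frac1{2\eta}\log\frac{x_0^2}{x_+x_-}
\label{Q}
\ee
\emph{and the angles are Darboux coordinates,}
\be
\{Q_a,Q_b\}=\{\theta^a,\theta^b\}=0,\qquad \{Q_a,\theta^b\}=\frac1\kappa\,\delta_a^b .
\label{darboux}
\ee
Any local branch of the logarithms may be used. For $\Lambda=0$ the last two functions in~\eqref{Q} are replaced by their limits, $Q_2=j/(E-\mu)$ and $Q_3=j_3/(E-\mu)$.

The determinant of the array~\eqref{linear} is $x_+x_-x_0$. By continuity we get, everywhere on $\W$,
\be
\kappa^3\,\pi\wedge\pi\wedge\pi=-(E-\mu+\eta j_3)\big((E-\mu)^2+\Lambda j^2\big)\,\pi_0\wedge\pi_0\wedge\pi_0 .
\label{pf}
\ee
For $\Lambda\le0$ the bound~\eqref{bound} gives $x_+\ge x_0\ge x_-\ge1-\mu$, and $x_-$ takes every value allowed by this inequality. Hence \emph{for $\Lambda\le0$ the space of worldlines is symplectic everywhere if and only if $\mu<1$, and for $\mu=1$ it degenerates exactly on the circular geodesics.}

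For $\mu=1$ and $\Lambda=0$ we recover the bracket of~\cite{BGH}, where $E$ is written $\cosh\chi$. The three functions~\eqref{x} then merge into the factor $\cosh\chi-1$ found there.

For $\mu=1$ and $\Lambda<0$ the degenerate locus has more structure. By~\eqref{pf}, the functions~\eqref{x} are the eigenvalues of $N-\mu$, each counted twice. The rank of $\pi$ is thus 4 on the circular geodesics with $j_3\ne-j$. The remaining ones form the surface $x_0=0$, which all Hamiltonian flows preserve because $\kappa\{x_0,u\}=-x_0\{x_0,u\}_0$. On this surface the rank is 2, except at $o$, where it is 0.

\section{Quantum $\kappa$-AdS worldlines}

In this Section $\Lambda<0$, $\mu\le1$ and $q=\e^{\eta/\kappa}$. The Darboux coordinates are singular outside $\W^\circ$, and replacing~\eqref{darboux} by commutators does not by itself give quantum group covariance. We shall therefore construct operators for the ten global functions $E,\bp,\bk,\bj$, and prove that the quantum group acts on the algebra they generate.

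Start from $[Q_a,\theta^b]=i\delta_a^b/\kappa$ and form the exponentials
\be
x_\pm=\e^{Q_1\pm\eta Q_2},\quad x_0=\e^{Q_1+\eta Q_3},\qquad T_\pm=\pm\e^{-i(\eta t\pm\psi-\phi)},\quad T_0=\e^{-i\phi}.
\ee
They make up three mutually commuting Weyl pairs,
\be
x_\pm T_\pm=q^2T_\pm x_\pm,\qquad x_0T_0=q\,T_0x_0 .
\label{weyl}
\ee
Let $\mathcal D$ be the span of orthonormal vectors $|n,l,m\rangle$, with integer labels and $|m|\le l$, on which
\be
x_-=s\,q^{2n+1},\qquad x_0=s\,q^{2n+l+m+3/2},\qquad x_+=s\,q^{2n+2l+2}.
\label{lattice}
\ee
For $\mu<1$ we take $s=1-\mu$ and $n\ge0$. For $\mu=1$ we take any $s>0$ and $n\in\mathbb Z$. The operators $T_+$, $T_-$ and $T_0$ shift $(n,l,m)$ by $(0,1,-1)$, $(1,-1,-1)$ and $(0,0,1)$, respectively.

Put $w=q^{1/2}x_0$ and introduce the functions
\be
\begin{gathered}
h(w)=\frac{(x_+-w)(w-x_-)}{w^2},\qquad \Gamma(z,x)=\frac{g(z)}{z^2(z-qx)(z-x/q)},\\
g(z)=(z-w)(z-w/q)\big((z+\mu)^2-1\big).
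\end{gathered}
\ee
Our basic operators are
\be
\begin{gathered}
R_1=T_0\sqrt{h(w)},\qquad R_2=B_++B_-,\qquad B_\pm=T_\pm\sqrt{\Gamma(qx_\pm,x_\mp)},\\
\Sigma_1=\frac{\sqrt{x_+x_-}}{x_0},\qquad \Sigma_2=\frac{x_0}{x_+x_-}.
\end{gathered}
\label{R}
\ee
On $\mathcal D$ we have $w=q^{l+m+1}x_-=q^{m-l}x_+$. So no denominator vanishes and the radicands are nonnegative. A coefficient vanishes whenever a shift would leave the range of the labels: for $R_1$ at $m=l$, for $R_1^*$ at $m=-l$, for $B_-$ at $l+m\le1$, for $B_+^*$ at $l-m\le1$, and for $B_-^*$ at $n=0$ if $\mu<1$. Thus the operators~\eqref{R} and their adjoints preserve $\mathcal D$.

To fix signs in what follows, we split each radicand into a positive monomial and factors of the forms $x_+-q^kw$, $w-q^kx_-$, $d_k=x_+-q^kx_-$ and $(q^kx_\pm+\mu)^2-1$. We then take the principal root of each factor. This changes nothing on $\mathcal D$, where a negative factor only occurs together with a vanishing one. It also makes all coefficients continuous functions of $w>0$.

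The operators obey four exchange relations,
\begin{align}
R_1^*B_\pm&=q\,B_\pm R_1^*, & R_1B_\pm\,(x_\pm-w)&=B_\pm R_1\,(qx_\pm-w/q),\label{ex1}\\
B_+B_-^*&=q^2B_-^*B_+, & B_+B_-\,(x_+-q^2x_-)&=B_-B_+\,(q^2x_+-x_-).\label{ex2}
\end{align}
To check them, move all the $T$'s to the left with~\eqref{weyl}. The radicands of the two products in each relation then agree, except for the following factors, where $x=x_\pm$:
\[
\begin{array}{ll}
R_1^*B_\pm:\ (qx-w)(q^2x-w/q),&\qquad B_\pm R_1^*:\ (x-w/q)(qx-w/q^2),\\[2pt]
R_1B_\pm:\ q^{-1}(q^2x-w)^2,&\qquad B_\pm R_1:\ q\,(x-w)^2,\\[2pt]
B_+B_-^*:\ (q^2d_0\,d_{-2}^2\,d_{-4})^{-1},&\qquad B_-^*B_+:\ (q^6d_0\,d_{-2}^2\,d_{-4})^{-1},\\[2pt]
B_+B_-:\ (q^2d_0^2\,d_2^2)^{-1},&\qquad B_-B_+:\ (q^6d_0^2\,d_{-2}^2)^{-1}.
\end{array}
\]

We also need two sums. For $\nu=0,1$, the residues of $z^{\nu-1}g(z)/\prod_\pm(z-qx_\pm)(z-x_\pm/q)$ at its four nonzero poles add up to
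\[
S_\nu=\frac1{q^2-1}\sum_\pm\Big(q^2(qx_\pm)^\nu\,\Gamma(qx_\pm,x_\mp)-(x_\pm/q)^\nu\,\Gamma(x_\pm/q,x_\mp)\Big).
\]
Write $y=x_++x_-$ and $[2]=q^{1/2}+q^{-1/2}$. The residues at $0$ and $\infty$ give
\be
S_0=1-(\mu^2-1)\Sigma_2^2,\qquad S_1=(q+q^{-1})\,y-[2]\,x_0+2\mu .
\label{res}
\ee
From these we obtain
\be
\begin{aligned}
R_1R_1^*-qR_1^*R_1&=h(w/q)-q\,h(w)=(q-1)(1-\Sigma_1^2),\\
R_2R_2^*-q^2R_2^*R_2&=(1-q^2)S_0=(1-q^2)\big(1-(\mu^2-1)\Sigma_2^2\big),
\end{aligned}
\label{RR}
\ee
since the mixed terms in the second line cancel by~\eqref{ex2}.

Let us now introduce the symmetry. The Hopf $*$-algebra $U$ that underlies the $\kappa$-AdS deformation is the Drinfel'd-Jimbo algebra $U_q(\mathfrak{so}(3,2))$~\cite{BHMN,CP}. It has generators $e_i$, $f_i=e_i^*$ and commuting invertible group-like elements $\sigma_i=\sigma_i^*$ ($i=1,2$), with
\be
\begin{gathered}
\sigma_ie_k=q_{ik}\,e_k\sigma_i,\qquad e_if_k-q_{ik}^{-1}f_ke_i=\delta_{ik}\,c_i(1-\sigma_i^2),\qquad \Delta e_i=e_i\otimes1+\sigma_i\otimes e_i,\\
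({\rm ad}\,e_1)^3e_2=0,\qquad e_2^2e_1-(q+q^{-1})e_2e_1e_2+e_1e_2^2=0,
\end{gathered}
\label{U}
\ee
together with the adjoint relations. Here $q_{11}=q^{-1}$, $q_{22}=q^{-2}$, $q_{12}=q_{21}=q$, $c_1=q-1$ and $c_2=1-q^2$. In kinematical terms, $e_1$ deforms $X_1=J_1-iJ_2$ and $e_2$ deforms $X_2=(\eta K_1-P_2)+i(\eta K_2+P_1)$. For~\eqref{r} their cocommutators are $\eta X_1\wedge J_3/\kappa$ and $X_2\wedge(P_0-\eta J_3)/\kappa$, and accordingly $\sigma_1=\e^{i\eta J_3/\kappa}$ and $\sigma_2=\e^{i(P_0-\eta J_3)/\kappa}$. We claim that
\be
\sigma_i\act X=\Sigma_iX\Sigma_i^{-1},\qquad e_i\act X=R_iX-(\sigma_i\act X)R_i,\qquad f_i\act X=R_i^*X-(\sigma_i\act X)R_i^*
\label{action}
\ee
defines an action of $U$ on the operators on $\mathcal D$.

Clearly $\Sigma_iR_k=q_{ik}R_k\Sigma_i$. By~\eqref{RR}, the operators $R_1,R_1^*,\Sigma_1$ represent $U_q(\mathfrak{su}(2))$ on each multiplet with fixed $(n,l)$. The maps between two multiplets then form a finite-dimensional module under~\eqref{action}. In it $B_\pm$ is a lowest weight vector of spin one, because $f_1\act B_\pm=0$ by~\eqref{ex1} and $\sigma_1\act B_\pm=qB_\pm$. Hence $e_1^3\act R_2=0$, which is the first Serre relation for $R_1,R_2$.

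For the second one, write~\eqref{ex1} as $R_1B_\pm=B_\pm R_1\rho(x_\pm)$, with $\rho(x)=(qx-w/q)/(x-w)$. Identities obtained in this way extend to $w=x_+$ by continuity. In $R_2^2R_1-(q+q^{-1})R_2R_1R_2+R_1R_2^2$, the right coefficients of $B_\pm^2R_1$ and of $B_\mp B_\pm R_1$ are, respectively,
\[
\begin{aligned}
1-(q+q^{-1})\rho(x_\pm)+\rho(x_\pm)\rho(q^2x_\pm)&=0,\\
1-(q+q^{-1})\rho(x_\pm)+\rho(x_+)\rho(x_-)&=\frac{(1-q^{-2})\,w\,(q^2x_\pm-x_\mp)}{(x_+-w)(x_--w)} .
\end{aligned}
\]
The two surviving terms cancel by~\eqref{ex2}. So $R_i,\Sigma_i$ represent the Hopf subalgebra generated by $e_i,\sigma_i$, and~\eqref{action} is its adjoint action. The same holds for $f_i,\sigma_i$.

Only the mixed relations remain. With $C_{ik}=R_iR_k^*-q_{ik}^{-1}R_k^*R_i$, expanding~\eqref{action} gives
\[
(e_if_k-q_{ik}^{-1}f_ke_i)\act X=C_{ik}X-(\sigma_i\sigma_k\act X)\,C_{ik}.
\]
For $i\ne k$ we have $C_{ik}=0$ by~\eqref{ex1}. For $i=k$ the term of~\eqref{RR} proportional to $\Sigma_i^2$ drops out, whatever its coefficient, and leaves $c_i(1-\sigma_i^2)\act X$. This proves the claim for every $\mu\le1$. It is also immediate from~\eqref{action} that products transform according to the coproduct and that
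\be
(e_i\act X)^*=-f_i\sigma_i^{-1}\act X^* ,
\label{star}
\ee
which is the compatibility of the action with the involution.

We can now define the quantum coordinates of a worldline:
\be
\begin{gathered}
\hat E=\mu+\frac{q-1+q^{-1}}2\,y,\qquad \hat\jmath_3=\frac1\eta\Big(x_0-\frac y{[2]}\Big),\qquad \hat\jmath_-=\frac i\eta R_1x_0,\qquad \hat\jmath_+=\hat\jmath_-^{\,*},\\
V_0=B_+x_++B_-x_-,\qquad V_1=e_1\act V_0,\qquad V_2=e_1\act V_1,\qquad V_0^*,\quad V_1^*,\quad V_2^* .
\end{gathered}
\label{ten}
\ee
Their span is stable under $U$. To see this, note that $y$ is annihilated by $e_1,f_1$, that $x_0$ is annihilated by $e_2,f_2,e_1^2$, and that $f_1\act V_0=0$. Moreover, equations~\eqref{ex1}--\eqref{res} give
\be
\begin{gathered}
e_1\act x_0=(1-q)R_1x_0,\qquad f_1\act(R_1x_0)=(q^{-2}-1)\,\eta\hat\jmath_3,\qquad e_2\act y=(1-q^2)V_0,\\
e_2\act(R_1x_0)=-q^{1/2}V_1,\qquad f_2\act V_0=\frac{q^2-1}{q^3}\,S_1=\frac{q^2-1}{q^3}\big(2\hat E-[2]\,\eta\hat\jmath_3\big).
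\end{gathered}
\ee
Thus $\hat E$ is a scalar of $U_q(\mathfrak{su}(2))$, while the $\hat\jmath$'s and the $V$'s are triplets. The generator $e_2$ maps $\hat E$ and the $\hat\jmath$'s into the span of the $V$'s. The generator $f_2$, which commutes with $e_1$ up to a factor, maps the $V$'s into the span of $\hat E$ and the $\hat\jmath$'s. The second Serre relation gives $e_2^2e_1\act x_0=0$, and therefore
\[
\begin{gathered}
e_2\act V_0\propto f_1e_2^2e_1\act x_0=0,\qquad e_2\act V_1\propto e_2^2e_1\act x_0=0,\\
e_2\act V_2\propto e_2e_1e_2e_1\act x_0\propto(e_2^2e_1^2+e_1e_2^2e_1)\act x_0=0 .
\end{gathered}
\]
All other cases follow from~\eqref{star}. The weights of the ten operators are those of the adjoint representation.

It remains to take the classical limit. Each operator above is a finite sum of monomials in the $T$'s times functions of the $x$'s, so it has a symbol on $\W^\circ$. By~\eqref{weyl} and~\eqref{darboux}, the symbols satisfy $[X,Y]=i\{X,Y\}+O(\kappa^{-2})$. At $q=1$ the first line of~\eqref{ten} becomes $E$, $j_3$ and $j_1\mp ij_2$. Also $V_0=v_++v_-$, with
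\[
v_\pm=T_\pm\sqrt{(x_\pm+\mu)^2-1}\;\frac{x_\pm-x_0}{x_\pm-x_\mp}.
\]
By~\eqref{ab} and~\eqref{orbit},
\[
V_0=\e^{i(\phi-\eta t)}\Big((\beta+\eta\alpha)\,\e^{-i\psi}\sin^2\frac\iota2-(\beta-\eta\alpha)\,\e^{i\psi}\cos^2\frac\iota2\Big)=(\eta k_1-p_2)+i(\eta k_2+p_1).
\]

To first order, \eqref{action} reads $e_i\act X=i\Sigma_i\{R_i/\Sigma_i,X\}$. The bivector $\pi_0$ is a sum of three terms, one for each pair $(x_\gamma,T_\gamma)$ with $\gamma\in\{+,-,0\}$, and $\kappa\pi$ is obtained by multiplying each term by $-x_\gamma$. Let $\dd_\gamma$ be the differential in one pair, and put $F_1=R_1x_0$ and $F_2=V_0$. At $q=1$,
\[
\frac{R_1}{\Sigma_1}=T_0\sqrt{\frac{(x_+-x_0)(x_0-x_-)}{x_+x_-}},\qquad \frac{R_2}{\Sigma_2}=\frac{x_-v_++x_+v_-}{x_0},
\]
and differentiation gives $x_\gamma\Sigma_i\,\dd_\gamma(R_i/\Sigma_i)=\dd_\gamma F_i$ for each $\gamma$. Hence $i\kappa\,e_i\act X\to\{F_i,X\}_0$, so the action of $U$ tends to the classical action of $\mathfrak g$ on $\W$. In particular, $\kappa V_1$ and $\kappa^2V_2$ tend to nonzero multiples of the other two spherical components of $\eta\bk+i\bp$. We have reached the main result of this Section.

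\medskip\noindent
\emph{For $\Lambda<0$, $\mu\le1$ and any $\kappa>0$, the operators~\eqref{ten} span the adjoint representation of $U_q(\mathfrak{so}(3,2))$ and generate a module $*$-algebra over it. As $\kappa\to\infty$ they reproduce, after normalization, the coordinates $E,\bp,\bk,\bj$ of $\W$, the Poisson structure~\eqref{linear} and the action of $\mathfrak g$. The energy $\hat E$ is diagonal in the basis $|n,l,m\rangle$, with eigenvalues}
\be
E_{n,l}=\mu+s\Big(2\cosh\frac\eta\kappa-1\Big)\,\e^{(2n+l+3/2)\eta/\kappa}\,\cosh\frac{(2l+1)\eta}{2\kappa}.
\label{spec}
\ee

For $\mu<1$ this spectrum is discrete and has a ground state. For $\mu=1$ the eigenvalues accumulate when $n\to-\infty$, that is, when $x_-\to0$ and the states approach the circular geodesics. As a check, put $\mu=-\kappa\hbar/M$ and let $\kappa\to\infty$. Then $ME_{n,l}\to M+\hbar\eta\,(2n+l+3/2)$, which has the familiar form of the spectrum of a scalar particle in AdS. At finite $\kappa$ the degeneracy among states with the same $2n+l$ and different $l$ is lifted.

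\section{Quantum $\kappa$-Poincar\'e worldlines}

For $\Lambda=0$ the quantization can be written in Cartesian form. Put $F=E-\mu$, with $E=\sqrt{1+\bp^2}$. Equation~\eqref{N} gives $N\dd p_a=E\,\dd p_a$ and $N\dd k_a=E\,\dd k_a+\epsilon_{abc}j_c\,\dd p_b$, so that
\be
\{p_a,p_b\}=0,\qquad \kappa\{k_a,p_b\}=-EF\,\delta_{ab},\qquad \kappa\{k_a,k_b\}=(2E-\mu)\,\epsilon_{abc}j_c .
\label{flat}
\ee
On functions of $\bp$, consider the Lorentz vector fields $L_a=E\,\partial_a$ and $M_a=\epsilon_{abc}p_c\,\partial_b$, and let $\ell=-i/\kappa$. The operators
\be
\hat k_a=\ell\,\big(FL_a+\tfrac12p_a\big),\qquad \hat\jmath_a=\ell\,FM_a
\ee
are symmetric for the measure $\dd^3p/E$. Together with $p_a$ they satisfy~\eqref{flat} exactly, with $\{\,,\}$ replaced by $-i[\,,]$. Let $\mathcal A_\mu$ be the algebra generated by them and by the smooth functions of $\bp$. Equivalently, it is generated by the functions and by the operators $Fv$, where $v$ is any smooth vector field. For $\mu=1$ it realizes the algebra of~\cite{BGH}, whose coordinates $\hat y^a$ are proportional to $F$ times an orthonormal frame of the velocity hyperboloid.

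With anti-Hermitian generators, the deformed relations of the $\kappa$-Poincar\'e algebra are~\cite{MR}
\[
\begin{gathered}
{[K_a,P_b]}=\delta_{ab}\Big(\frac{1-\e^{-2\ell P_0}}{2\ell}+\frac\ell2\,\mathbf P^2\Big)-\ell P_aP_b,\qquad \Delta P_a=P_a\otimes1+\e^{-\ell P_0}\otimes P_a,\\
\Delta K_a=K_a\otimes1+\e^{-\ell P_0}\otimes K_a+\ell\,\epsilon_{abc}P_b\otimes J_c .
\end{gathered}
\]
For $\mu<-1$ the assignment
\[
K_a\mapsto L_a,\qquad J_a\mapsto M_a,\qquad \ell P_a\mapsto p_a/F,\qquad \e^{-\ell P_0}\mapsto\sqrt{\mu^2-1}\,/F
\]
is a $*$-representation, because $F^2+\bp^2-(\mu^2-1)=2EF$. It is the usual spinless one. Its adjoint action on differential operators is
\be
\begin{gathered}
\ell P_0\act X=[\log|F|,X],\qquad \ell P_a\act X=F^{-1}[p_a,X],\qquad J_a\act X=[M_a,X],\\
K_a\act X=L_aX-F^{-1}XFL_a-\epsilon_{abc}F^{-1}[p_b,X]\,M_c .
\end{gathered}
\label{flatact}
\ee
The square root has disappeared. For fixed operators and fixed $\bp$, each axiom of a module $*$-algebra is now an identity between rational functions of $\mu$. It holds for $\mu<-1$, so it holds for all real $\mu$ wherever $F\ne0$.

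On functions, the translations act by zero and the Lorentz generators act classically. On the remaining generators of $\mathcal A_\mu$, the identity $\epsilon_{abc}v(p_b)M_c=v(E)L_a-p_av$ gives
\be
\begin{aligned}
\ell P_0\act(Fv)&=-v(E),&\qquad K_a\act(Fv)&=F[L_a,v],\\
\ell P_a\act(Fv)&=-v(p_a),&\qquad J_a\act(Fv)&=F[M_a,v].
\end{aligned}
\ee
These expressions are regular at $F=0$ and belong to $\mathcal A_\mu$. Hence \emph{$\mathcal A_\mu$ is a module $*$-algebra over the $\kappa$-Poincar\'e algebra for every real $\mu$.}

This also shows when the identification with three Heisenberg-Weyl algebras holds globally. For $\mu<1$ the function $F$ is invertible, so $\mathcal A_\mu$ is the full algebra of differential operators, generated by the functions of $\bp$ and the conjugate operators $\ell\partial_a$. For $\mu\ge1$, choose a point $\bp_*$ with $F(\bp_*)=0$. Every $X\in\mathcal A_\mu$ preserves the functions that vanish at $\bp_*$, so $X\mapsto(X1)(\bp_*)$ is a one-dimensional representation. No commutator in $\mathcal A_\mu$ can then be a nonzero constant. Thus \emph{$\mathcal A_\mu$ contains Heisenberg-Weyl pairs if and only if $\mu<1$.} For the algebra of~\cite{BGH} they appear only after inverting $\cosh\chi-1$.

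\section{Discussion and open problems}

Every Poisson-Lie deformation of the Poincar\'e and (A)dS groups has a line of homogeneous spaces of time-like worldlines, and coisotropy only selects a point on that line. For the $\kappa$-deformation, the description by three canonical pairs found in~\cite{BGH} persists for every $\Lambda$ and along the whole line. The cosmological constant splits the single factor $\cosh\chi-1$ into the three functions~\eqref{x}. In AdS the periodicity of the geodesics then makes their eigenvalues geometric progressions in $q=\e^{\eta/\kappa}$, which leads to the spectrum~\eqref{spec}.

The parameter $\mu$ is not fixed by the symmetry. By~\eqref{flat}, $(1-\mu)/\kappa$ measures the noncommutativity of position and velocity for a worldline at rest. The perfectly localized reference worldline used in~\cite{Fuzzy} is therefore absent when $\mu<1$, and it would be useful to know how the predictions of~\cite{Fuzzy,GPP} depend on $\mu$.

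Some questions are not settled here. For $\Lambda>0$ the $r$-matrix~\eqref{r} is complex, and so is the bracket~\eqref{linear}. Section 3 covers all real dS deformations, but we have quantized none of them. For $\Lambda<0$ the quantum space has been given as a concrete algebra of operators. We have not derived a presentation by generators and relations, for which~\cite{Mudrov} is the natural starting point, nor have we classified its representations. Finally, the quantization of the non-coisotropic spaces of Section 3, and the extension to space-like and light-like (A)dS geodesics, remain to be done.

\end{document}
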